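\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\begin{center}
{\large TURBULENT NEUTRINO SPIN--FLAVOR CONVERSION\\
AND SUPERNOVA SHOCK REVIVAL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that neutrino transition magnetic moments can enhance supernova
shock reheating for the measured neutrino masses, which exclude the resonant
mechanism proposed earlier. The conversion is driven by the small-scale part
of the turbulent magnetic field behind the shock and acts on $\nu_e$ and
$\bar\nu_e$ together. For a field with a Gaussian Kolmogorov component we
prove a three-flavor bound on the conversion which is non-perturbative in the
large-scale field. The mechanism works for moments of
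$(2-10)\times10^{-13}\mu_B$, with $\mu B$ a few percent of the matter
potential. For the spectra used in the original proposal, saturated conversion
multiplies the heating rate by 2.2 or more, compared with 2.1 for complete
resonant conversion.
\end{abstract}

\section{Introduction}

The shock wave formed in the collapse of a massive star stalls within a few
hundred kilometers of the center. In the delayed explosion mechanism it is set
in motion again by the absorption of electron neutrinos and antineutrinos
\cite{BW}. Whether this succeeds is sensitive to modest changes of the heating
rate. Simulations in which flavor conversion is imposed by hand find that it
can decide the outcome: conversion in the heating region tends to help the
explosion, while deeper conversion can prevent it \cite{Ehring,GT}. It is
therefore of interest to know which physical processes convert neutrinos in
just this region.

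Fuller et al.\ \cite{Fuller} showed that the MSW effect would do so for a
neutrino mass of tens of eV. Akhmedov, Lanza, Petcov and Sciama \cite{ALPS}
obtained a similar result from resonant spin--flavor precession (RSFP)
\cite{RSFP} of Majorana neutrinos; see also \cite{NQF}. They found that the
transition $\nu_{\mu(\tau)}\to\bar\nu_e$ multiplies the heating rate by 2.1,
which becomes a net gain of about 60\% after re-emission. Their mechanism needs
$\Delta m^2\gtrsim10$ eV$^2$, whereas the largest splitting is now known to be
$2.5\times10^{-3}$ eV$^2$. With this value the resonances lie far outside the
stalled shock, unless the electron fraction $Y_e$ happens to pass through 1/2
\cite{Yoshida}, and recent studies of RSFP concern the neutrino signal
\cite{Manno,Ehrhardt}. For non-resonant conversion in dense matter, Sasaki and
Takiwaki \cite{ST} proposed the necessary condition $\mu B_\perp\ge|V|$, where
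$V$ is the matter potential. For $\mu=10^{-12}\mu_B$, a density of $10^9$
g/cm$^3$ and $Y_e=0.45$ this requires more than $10^{15}$ G in the heating
region. Dirac neutrinos offer a different, two-step mechanism \cite{Dirac},
which we do not consider.

In this paper we show that neither a resonance nor so strong a field is needed.
The matter behind the shock is turbulent, and a turbulent magnetic field has
Fourier components with wave number $|V|$. These supply the momentum which in
\cite{ALPS} was supplied by $\Delta m^2/2E$. Their amplitude is fixed by the
power in the turbulent cascade, and they induce
$\nu_e\leftrightarrow\bar\nu_{\mu(\tau)}$ and
$\bar\nu_e\leftrightarrow\nu_{\mu(\tau)}$ transitions at the same rate. The
resulting turbulent spin--flavor conversion (TSFC) is efficient for moments
below the red giant limit $\mu<1.2\times10^{-12}\mu_B$ \cite{CR}, and for
$\mu B_\perp\approx(0.03-0.04)|V|$.

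The idea that random fields convert neutrinos is old; for supernovae it was
studied with uncorrelated domains, e.g.\ in \cite{PSV}. That a Kolmogorov field
acts through its power at the oscillation length was pointed out for the Sun by
Miranda et al.\ \cite{MRRV}, and examined further by Friedland
\cite{Friedland}. Analogous effects are known for density fluctuations in
supernovae \cite{FG} and for axion--photon conversion \cite{Fiorillo}. Twisting
fields were considered for Dirac neutrinos in \cite{JP}. What is new here, to
our knowledge, is the application to shock reheating and the bound
(\ref{main}), which establishes the effect in the presence of a strong
large-scale field and a third flavor. The bound is proved for a stated class of
random fields. That the supernova field belongs to this class is a physical
assumption, which we discuss separately.

In Sec.~2 we derive the bound. In Sec.~3 we evaluate it for the turbulence
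behind the shock, and in Sec.~4 we obtain the gain in the heating rate.
Sec.~5 summarizes the results.

\section{Basic features of TSFC}

We consider three Majorana neutrinos with arbitrary masses and mixing. As in
\cite{ALPS}, only the moments which involve $\nu_e$ are kept: $\mu_{e\mu}$ and
$\mu_{e\tau}$ are arbitrary and $\mu_{\mu\tau}=0$. Let
$\mu^2=|\mu_{e\mu}|^2+|\mu_{e\tau}|^2$, and let $\nu_a$ be the combination of
$\nu_\mu$ and $\nu_\tau$ selected by these moments. Along a ray with path
length $r$ the six neutrino and antineutrino amplitudes evolve with the
Hamiltonian \cite{RSFP}
\begin{equation}
H=H_0+h+qM+q^*M^\dagger,\qquad
M=|\nu_e\rangle\langle\bar\nu_a|-|\nu_a\rangle\langle\bar\nu_e| .
\label{H}
\end{equation}
Here $q=\mu(B_1+iB_2)$ contains the two transverse field components, and
\[
H_0={\rm diag}(V_e,V_x,V_x,-V_e,-V_x,-V_x)
\]
contains the matter potentials $V_e=\sqrt2G_F(N_e-N_n/2)$ and
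$V_x=-G_FN_n/\sqrt2$. The small matrix $h$ collects the mass terms and the
radiative $\nu_\mu$--$\nu_\tau$ potential \cite{BLM}. Following \cite{ALPS}, we
neglect neutrino--neutrino refraction and the attenuation of the flux in the
heating region.

The matrices $\Pi_+=MM^\dagger$ and $\Pi_-=M^\dagger M$ project onto
$(\nu_e,\nu_a)$ and $(\bar\nu_e,\bar\nu_a)$. Their sum commutes with $H_0$ and
$M$, their difference is $Z=[M,M^\dagger]$, and
\begin{equation}
[H_0,M]=VM,\qquad V=V_e+V_x=\sqrt2G_F(N_e-N_n).
\label{V}
\end{equation}
Thus both channels have the same level splitting $V$. In a smooth field with
$|q|\ll|V|$ the transition probability is only of order $(2|q|/V)^2$.

Now let each of $B_1,B_2$ be a random function with spectral density
$S(k)=\int\av{B_1(r)B_1(0)}e^{ikr}dr$, the two being uncorrelated. First-order
perturbation theory gives the transition rate
\begin{equation}
w_0(V)=2\mu^2S(V).
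\label{golden}
\end{equation}
This suggests that the $\nu_e$ survival probability relaxes as
$2P-1=\exp(-2\int w_0\,dr)$. However, the usual derivation of such a rate
equation \cite{vK} requires $|q|$ times the correlation length to be small. For
our field this product is $10^2-10^3$. In addition, $h$ mixes $\nu_a$ with a
state on which the field does not act. We shall therefore single out a weak,
rapidly varying part of the field, and treat everything else exactly.

Let $K(r)>0$ be a continuous function, to be chosen somewhat larger than
$|V|$, and use $t=\int K\,dr$ as the coordinate. We assume that
\begin{equation}
q=q'+K A(t)\,[\beta_1(t)+i\beta_2(t)] .
\label{hyp}
\end{equation}
Here $\beta_1,\beta_2$ are independent stationary Gaussian
(Ornstein--Uhlenbeck) processes with zero mean and spectral density
$6/(1+5k^2)$. The remaining field $q'$ and the terms $H_0,h$ are independent of
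$\beta_{1,2}$. They may be random, and need be neither Gaussian nor smooth. In
Sec.~3 we show that a Gaussian Kolmogorov field has the form (\ref{hyp}).

Fix a number $\Lambda>2\pi$. We assume that the given function $A>0$ varies by
at most a factor 1.1 over any $t$-interval of length $\Lambda$. Let $p$ be an
upper bound on the probability that
\begin{equation}
|V|+2|q|+5\Lambda\|h\|\le K
\label{cond}
\end{equation}
fails somewhere in any one such interval. With $W=\sup 2A^2$ we put
\begin{equation}
\xi=\frac{8\Lambda^3W}{\sqrt{\Lambda-2\pi}},\qquad
\eta=\Bigl(1-\frac{2\pi}{\Lambda}\Bigr)(1-\xi)^2,\qquad
\delta=2p+3\Lambda^2W,
\label{const}
\end{equation}
and require $\xi<1$. Finally, let $w(r)$ be any rate such that
\begin{equation}
0\le w(r)\le 2K(r)\min_{|t'-t|\le\Lambda}A^2(t').
\label{w}
\end{equation}
The neutrino starts in any fixed state at $t=-\Lambda$, and $r$ is measured
from $t=0$, which in practice is a few meters further on. Our main result is
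the following.

\medskip
\noindent{\em Let $|\alpha\rangle$ be one of $\nu_e,\bar\nu_e,\nu_a,\bar\nu_a$,
let $P(r)$ be the mean probability of finding it, and put $\Delta=2P-1$ and
$\tau(r)=\int_0^rw\,dr'$. Then for every $r>0$}
\begin{equation}
\int_0^r w\,\Delta\,dr'\;\le\;\int_0^r w\,\bigl(e^{-2\eta\tau}+\delta\bigr)\,dr'.
\label{main}
\end{equation}

\noindent The derivation has five steps. It shows that the largest eigenvalue
of the averaged density matrix, which no unitary evolution can increase, must
fall as long as $P>1/2$.

\medskip
\noindent{\em (i) Division into cells.} Divide the ray into cells
$[t_j,t_j+\Lambda]$, where $t_j=t_0+j\Lambda$ and $-\Lambda\le t_0<0$, and set
$w=0$ for $r<0$. Let $I_j$ be the $j$-th cell with a length $\pi$ removed from
each end.

Since $\beta_i$ is a Gaussian Markov process, in each cell it is the sum of a
function of its two end values and a bridge $b_i(t)$ which vanishes at the
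ends. The bridges are independent of each other and of the values
$\beta_i(t_j)$. Their covariance is the Dirichlet Green function $G$ of the
operator $(1-5\partial_t^2)/6$, and
$\av{b_i^2}\le\av{\beta_i^2}=3/\sqrt5$.

Write $q=q_0+q_b$, with $q_b=KA(b_1+ib_2)$. Until the last step we hold $q_0$,
$H_0$ and $h$ fixed and average over the bridges only. We call a cell good if
(\ref{cond}) holds throughout it with $q_0$ in place of $q$, and bad otherwise.
The fields $q_0\pm q_b$ have the same distribution, jointly with $V$ and $h$,
and if both obey (\ref{cond}) then so does $q_0$. Hence a cell is bad with
probability at most $2p$.

\medskip
\noindent{\em (ii) Two inequalities for pure states.} Put $L_1=M+M^\dagger$ and
$L_2=i(M-M^\dagger)$, so that the bridge contributes $A(b_1L_1+b_2L_2)$ to
$H/K$. In a pure state let $n_\pm$ be the expectation values of $\Pi_\pm$, and
let $n=n_++n_-\le1$. The expectation value of $M$ has modulus at most
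$\sqrt{n_+n_-}$, and $L_1^2+L_2^2=2(\Pi_++\Pi_-)$. Therefore
\[
D\equiv\Var L_1+\Var L_2\ge 2n-4n_+n_- .
\]
It follows that
\begin{equation}
D\ge2n-n^2\ge n\ge\Var Z,\qquad D\ge2(2n_\pm-1).
\label{D}
\end{equation}
For the last inequality we used $1-n_+\ge n_-$, which gives
$2n-4n_+n_--2(2n_+-1)\ge4n_-(1-n_+)\ge0$, and the same with $n_+$ and $n_-$
interchanged.

\medskip
\noindent{\em (iii) One good cell, first order.} Let $U(t)$ be the evolution
operator from the beginning of the cell with the bridge removed. Write the full
evolution operator across the cell as $U\Omega$, and define
$\Phi(\varrho)=\av{\Omega\varrho\Omega^\dagger}$. For a unit vector $v$ put
$P_v(t)=|\langle\alpha|U(t)v\rangle|^2$. In this step and the next we show that
\begin{equation}
\lambda_{\max}\bigl(\Phi(vv^\dagger)\bigr)\le1-d,\qquad
d=(1-\xi)^2\int_{I_j}w\,(2P_v-1)_+\,dr ,
\label{cell}
\end{equation}
where $(\cdot)_+$ is the positive part.

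If $P_v\le1/2$ throughout the cell there is nothing to prove. Otherwise the
state $Uv$ has $n>1/2$ somewhere. Only $h$ changes $n$, and
$|dn/dt|\le\|h\|/K\le1/(5\Lambda)$. Thus $n\ge0.3$ in the whole cell, and
$D(t)>1/2$ by (\ref{D}).

Let $Q=1-vv^\dagger$ and $g_i(t)=QU^\dagger L_iUv$. The pair $g=(g_1,g_2)$ has
$\|g\|^2=D$. With $H$ now denoting the Hamiltonian without the bridge,
\begin{align*}
[H,L_1]&=-iVL_2+2i({\rm Im}\,q_0)Z+[h,L_1],\\
[H,L_2]&=\phantom{-}iVL_1-2i({\rm Re}\,q_0)Z+[h,L_2].
\end{align*}
Using a dot for $d/dt$, together with $\Var Z\le D$, $D>1/2$ and (\ref{cond}),
we find
\begin{equation}
K\|\dot g\|\le(|V|+2|q_0|)\sqrt D+2\sqrt2\,\|h\|\le K\sqrt D .
\label{gdot}
\end{equation}

To first order in the bridge, $Q\Omega v=-i\int A(b_1g_1+b_2g_2)\,dt$. The mean
square of this vector is $d_1=(Ag,G\,Ag)$, where the parentheses denote the
$L^2$ scalar product on the cell. This is an overlap of the noise spectrum with
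a filter function, as in \cite{KK}. For any $f$ vanishing at the ends,
completing the square gives
\[
d_1\ge2\,{\rm Re}\,(f,Ag)-\frac16\int\bigl(\|f\|^2+5\|\dot f\|^2\bigr)dt .
\]
Let $A_\mp$ be the minimum and maximum of $A$ in the cell. We choose
$f=A_-\chi g$, where $\chi=1$ on $I_j$ and $\chi=\sin^2(s/2)$ at a distance
$s\le\pi$ from either end. This function obeys $(\chi+|\dot\chi|)^2\le2\chi$.
By (\ref{gdot}),
\begin{equation}
d_1\ge A_-^2\int\Bigl[2\chi-\frac{\chi^2}{6}-\frac56(\chi+|\dot\chi|)^2\Bigr]D\,dt
\ge A_-^2\int_{I_j}D\,dt\equiv d_0 ,
\label{d0}
\end{equation}
since the bracket is non-negative everywhere and equals 1 on $I_j$. Note that
$2d_0\ge A_-^2(\Lambda-2\pi)$.

\medskip
\noindent{\em (iv) One good cell, all orders.} Let $\Omega'$ be generated by an
independent copy $b'$ of the bridge. Then
\[
1-\Tr\bigl[\Phi(vv^\dagger)^2\bigr]=\av{\|Q\,\Omega^\dagger\Omega'v\|^2}.
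\]
Put $m=\int A|b_1+ib_2|\,dt$, and define $m'$ likewise. The product
$\Omega^\dagger\Omega'$ is itself a time-ordered unitary evolution, whose
generator has integrated norm at most $m+m'$. The remainder of its Dyson series
after the second order thus has norm at most $(m+m')^3/6$.

The parts of $Q\Omega^\dagger\Omega'v$ which are even and odd under
$(b,b')\to(-b,-b')$ are orthogonal on average, so we may keep the odd part
only. It consists of the first-order term, with mean square $2d_1$, and the odd
part of the remainder. Minkowski's inequality and the moments of a complex
Gaussian variable give
\begin{equation}
\av{m^2}\le\frac{6}{\sqrt5}A_+^2\Lambda^2,\qquad
\av{m^6}\le6\Bigl(\frac{6}{\sqrt5}A_+^2\Lambda^2\Bigr)^3 .
\label{m}
\end{equation}
The rms norm of the remainder is therefore at most
$\frac86\av{m^6}^{1/2}\le14.4\,A_+^3\Lambda^3$. Since $A_+\le1.1A_-$ and
$A_+^2\le W/2$, this does not exceed $\xi\sqrt{2d_0}$. Hence
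\[
1-\Tr\bigl[\Phi(vv^\dagger)^2\bigr]\ge2d_0(1-\xi)^2,\qquad
\lambda_{\max}\le\bigl(\Tr\bigl[\Phi(vv^\dagger)^2\bigr]\bigr)^{1/2}
\le1-d_0(1-\xi)^2 .
\]
By (\ref{D}) we have $D\ge2(2P_v-1)_+$, and by (\ref{w}) we have
$w\,dr\le2A_-^2dt$. This proves (\ref{cell}). Note also that
$d\le\Lambda W<1/2$.

\medskip
\noindent{\em (v) Iteration.} Let $\varrho_j$ be the density matrix at $t_j$,
averaged over the earlier bridges. Let $v$ be its leading eigenvector, and
$z_j=(2\lambda_{\max}(\varrho_j)-1)_+$. Since $\Tr\varrho_j=1$,
\begin{equation}
\varrho_j\le z_j\,vv^\dagger+\tfrac12(1-z_j)\,\mathbf 1 .
\label{op}
\end{equation}
Denote by $\Delta_c(r)$ the value of $\Delta$ averaged over the bridges only.
An average of unitary evolutions cannot increase $\lambda_{\max}$. Hence in
every cell $\Delta_c\le z_j$ and $z_{j+1}\le z_j$. In a good cell,
(\ref{cell}) and (\ref{op}) give the stronger inequality
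$z_{j+1}\le z_j(1-2d)$.

To relate $d$ to $\Delta_c$, note that the bridge of the current cell changes
the probability of $|\alpha\rangle$ by at most $\av{m^2}$. Indeed, the
first-order term averages to zero. The exact second-order remainder is at most
$m^2$, because $\|[O,[O',\varrho]]\|\le2\|O\|\|O'\|$ for
$0\le\varrho\le\mathbf 1$. By (\ref{m}) and (\ref{op}),
\[
\Delta_c-3\Lambda^2W\le2\langle\alpha|U\varrho_jU^\dagger|\alpha\rangle-1
\le z_j(2P_v-1).
\]
Let $\tilde w=(1-\xi)^2w$ on the intervals $I_j$ and $\tilde w=0$ elsewhere.
For all cells we then have
\[
z_{j+1}\le z_j-2\int_{I_j}\tilde w\,
\bigl(\Delta_c-3\Lambda^2W-\mathbf 1_{\rm bad}\bigr)dr ,
\]
where in a bad cell we have used only $\Delta_c\le1$.

Now average over all the remaining randomness, and put
$X(r)=\int_0^r\tilde w(\Delta-\delta)\,dr'$. Summation over the cells gives
$\av{z_j}\le1-2X(r_j)$, where $r_j$ corresponds to $t_j$. Within a cell $X$
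grows by at most $\Lambda W\le\delta/2$, so that
\[
\Delta(r)-\delta\le\av{z_j}-\delta\le1-2X(r).
\]
Thus $dX/dr\le\tilde w(1-2X)$, which integrates to
\[
X(r)\le\tfrac12\Bigl[1-\exp\Bigl(-2\int_0^r\tilde w\,dr'\Bigr)\Bigr].
\]
The function $\Delta$ does not depend on the position $t_0$ of the grid.
Averaging over $t_0$ replaces $\tilde w$ by $\eta w$ on the left. On the right
it does the same by Jensen's inequality, the function being concave. This is
(\ref{main}), and the derivation is complete.

\medskip
The heating involves an average of $\Delta$ over the ray with some weight
$\kappa(r)\ge0$. If $\kappa/w$ is non-increasing, integration by parts in
(\ref{main}) gives
\begin{equation}
\frac{\int\kappa\Delta\,dr}{\int\kappa\,dr}\le\Delta_*\equiv
\delta+\frac{\int\kappa\,e^{-2\eta\tau}dr}{\int\kappa\,dr}.
\label{avg}
\end{equation}
This is the natural case, since the density of absorbers falls outwards while
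the conversion rate rises.

The bound (\ref{main}) is asymptotically sharp. Take $h=q'=0$ and constant $V$
and $A$, and let $W\to0$ with $\Lambda=W^{-2/7}$. Then $K$ can be taken
arbitrarily close to $|V|$, and $\eta\to1$, $\delta\to0$. For the survival
probability, (\ref{main}) becomes the equality given by the rate equation,
which is exact in this limit \cite{vK}.

We shall also need the probability of $\nu_e\leftrightarrow\bar\nu_e$
transitions. Let $U_1,U_2$ be generated by $H_1$ and $H_2=H_1+J$, and let
$Y(r)$ be any matrix function. Differentiating $U_1^\dagger(1+iY)U_2$, one
obtains
\begin{equation}
\|U_2-U_1\|\le\|Y_{\rm in}\|+\|Y_{\rm fin}\|
+\int\Bigl\|J-\frac{dY}{dr}-iH_1Y+iYH_2\Bigr\|\,dr .
\label{stab}
\end{equation}
Take for $J$ the entries of the mass term which connect the electron flavor
with the others. Without them $L_e-L_\mu-L_\tau$ is conserved, and
$\nu_e\leftrightarrow\bar\nu_e$ is forbidden. Choose $Y$ so that $i[H_0,Y]=J$.
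Its norm is the matter-suppressed mixing angle
$\theta=\|J\|/(\sqrt2G_FN_e)$, where
$\|J\|\approx3.7\times10^{-4}\,{\rm eV}^2/2E$. In a uniform layer the mean
$\nu_e\leftrightarrow\bar\nu_e$ probability is then at most
\begin{equation}
\zeta=4\theta^2\Bigl\langle\Bigl(1+\int(|q|+\|h\|)\,dr\Bigr)^2\Bigr\rangle .
\label{zeta}
\end{equation}
In our examples $\theta<10^{-5}$. Such mixing is normally neglected behind the
shock, which amounts to $\zeta=0$; we keep it in the numerical bounds.

\section{TSFC in supernovae}

Simulations show that the turbulence behind the stalled shock acts as a
small-scale dynamo, and can bring the field to a sizable fraction of
equipartition without rapid rotation \cite{Endeve,MV}. They do not resolve the
length $1/|V|$, which lies between a millimeter and a meter, so here we rely on
the theory of the cascade. Let $\varepsilon$ be the cascade power per unit
mass. The dynamo saturates at a scale $\ell$ within some tens of eddy times
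$(\ell^2/\varepsilon)^{1/3}$ \cite{Beresnyak}. Velocities of $8\times10^8$ cm/s
on a scale of 50 km give $\varepsilon\approx10^{20}$ erg/(g\,s). The eddy time
at 1 cm is then $2\times10^{-7}$ s, so the field at this scale should not
depend on the seed field of the progenitor.

We accordingly assume an isotropic, non-helical Gaussian field with
$\av{B^2}=2\int E_B\,dk$ and
\begin{equation}
E_B(k)=C\,k^{-5/3}\quad(k>k_0),\qquad C=4\pi\rho\,C_B\,\varepsilon^{2/3},
\label{EB}
\end{equation}
in Gaussian units, where $\rho$ is the matter density. The Kolmogorov constant
for the sum of the kinetic and magnetic energies is about 3--4
\cite{Beresnyak}, and we take $C_B=1.5$ for the magnetic part. We put $E_B=0$
below $k_0=1$ km$^{-1}$, which makes the Alfv\'en velocity about
$5\times10^8$ cm/s. A regular field can be added to $q'$.

Along a ray the two transverse components are independent, with the spectral
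density \cite{Pope}
\begin{equation}
S(k)=\frac\pi2\int_{|k|}^\infty\Bigl(1+\frac{k^2}{k'^2}\Bigr)E_B(k')\frac{dk'}{k'}
=\frac{24\pi}{55}\,C\,|k|^{-5/3}\qquad(|k|\ge k_0).
\label{S}
\end{equation}
For any constant $K\ge4k_0$ this spectrum obeys
\begin{equation}
S(k)\ge\frac{6\,S(K)}{1+5k^2/K^2}\qquad\mbox{for all }k .
\label{dom}
\end{equation}
For $|k|\ge k_0$ this is the tangent inequality $u^{5/6}\le(1+5u)/6$ with
$u=k^2/K^2$. For $|k|<k_0$ it follows from
$S(k)\ge(3\pi/10)Ck_0^{-5/3}\ge6S(K)$.

The difference of the two sides of (\ref{dom}) is the spectrum of an
independent Gaussian field. Hence (\ref{hyp}) holds with $A^2=\mu^2S(K)/K$, and
we may take
\begin{equation}
w=w_0(K),\qquad W=w_0(K)/K .
\end{equation}
Nothing is lost in (\ref{dom}) at $k=K$. For stratified turbulence we adopt
(\ref{hyp}) with the local values of $K$ and $A$ as the model of the field.

Numerically, $|V|=3.87\times10^{-9}\,\rho\,|1-2Y_e|$ cm$^{-1}$ with $\rho$ in
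g/cm$^3$, and $\mu B=2.93\times10^{-16}$ cm$^{-1}$ for $\mu=10^{-12}\mu_B$ and
$B=1$ G. Eqs.~(\ref{golden}) and (\ref{S}) then give
\begin{equation}
\frac1{w_0(V)}\approx21\ {\rm km}\,
\Bigl(\frac{10^{-12}\mu_B}{\mu}\Bigr)^{2}
\Bigl(\frac{\rho_9}{\varepsilon_{20}}\Bigr)^{2/3}
\Bigl(\frac{|1-2Y_e|}{0.1}\Bigr)^{5/3},
\label{len}
\end{equation}
where $\rho_9=\rho/(10^9\,{\rm g/cm^3})$ and
$\varepsilon_{20}=\varepsilon/(10^{20}\,{\rm erg/(g\,s)})$. For
$\mu=10^{-12}\mu_B$ and $\varepsilon_{20}=1$, this length is about 600 km at
$\rho_9=10$, $Y_e=0.35$. It is about 100 km at $\rho_9=3$, $Y_e=0.42$, and 2 km
at $\rho_9=0.1$, $Y_e=0.47$. Thus TSFC is inactive in the dense cooling region
and switches on in the heating region.

In Table~1 we evaluate the bound for two uniform layers, each 100 km thick.
Layer A has a density typical of the outer heating region in current models.
Layer B has the potential found in \cite{ALPS} just behind the shock, and the
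value of $Y_e$ used there. In $\|h\|$ and $\zeta$ we take $E>17$ MeV, which is
all that Sec.~4 requires. The radiative potential is taken to be
$2.7\times10^{-5}\sqrt2G_F$ times the baryon density.

In both layers (\ref{cond}) fails only if $|q|$ exceeds 3.2 times its rms
value. At a given point this has probability $e^{-3.2^2}<10^{-4}$. The field
varies little across a cell, which is at most 10 m long, and we have allowed
$p=0.005$.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
 & A & B\\
\hline
$\rho$ (g/cm$^3$); $Y_e$ & $10^9$; 0.45 & $6\times10^7$; 0.47\\
$\mu/\mu_B$ & $10^{-12}$ & $2\times10^{-13}$\\
$B_{\rm rms}$ (G) & $5.1\times10^{13}$ & $1.3\times10^{13}$\\
$|V|$ (cm$^{-1}$) & 0.387 & 0.0139\\
$|q|_{\rm rms}/|V|$ & 0.032 & 0.043\\
$\|h\|/|V|$ & $2.8\times10^{-4}$ & $7.1\times10^{-4}$\\
$K/|V|$; $\Lambda$ & 1.25; $10\pi$ & 1.35; $6\pi$\\
$1/w$ (km) & 31 & 58\\
$W$ & $6.7\times10^{-7}$ & $9.2\times10^{-6}$\\
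$\eta$; $\delta$ & 0.75; 0.012 & 0.49; 0.020\\
$\Delta_*$ & 0.22 & 0.50\\
$\zeta$ & 0.006 & 0.004\\
\hline
\end{tabular}
\caption{The bounds (\ref{avg}) and (\ref{zeta}) for uniform layers 100 km
thick, with constant $\kappa$ and $\varepsilon_{20}=1$.}
\end{table}

Averaged over the whole of layer A, at least 39\% of the $\nu_e$'s and
$\bar\nu_e$'s have been converted, although $\mu B_\perp$ is thirty times
smaller than $|V|$. A smooth field of the same strength would convert about
0.4\%. The condition of \cite{ST} therefore does not extend to turbulent
fields.

The real spectrum is cut off at a dissipation wave number $k_d$, above which
(\ref{dom}) fails. The error can be bounded by restoring the missing tail as an
independent field $q_>$. We use (\ref{stab}) with $J=q_>M+{\rm h.c.}$ and
$Y=uM+{\rm h.c.}$, where $u$ is the stationary primitive of $q_>$. One has
$\av{|u|^2}\le3w_0(k_d)/(8\pi k_d)$, and the integrand in (\ref{stab}) is at
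most $|u|(|V|+2|q|+2\|h\|+|q_>|)$. For $k_d=10^4$ cm$^{-1}$ the amplitudes in
layer A change by less than $3\times10^{-3}$, and those in layer B by much
less. This $k_d$ corresponds to a Reynolds number of about $2\times10^{14}$;
the microscopic Reynolds number behind the shock has been estimated to be as
high as $10^{17}$ \cite{Abd}.

\section{Shock reheating}

The matter is heated by $\nu_en\to pe^-$ and $\bar\nu_ep\to ne^+$, whose cross
sections are nearly equal and proportional to $E^2$ \cite{BW}. Let
$\phi_\alpha(E)$ be $E^3$ times the original flux of the species $\alpha$.
Without conversion the heating rate is proportional to
\[
\dot E_0=\sum_{\alpha=e,\bar e}Y_\alpha\int\phi_\alpha\,dE ,
\]
where in this sum $Y_\alpha$ stands for the target fraction: $Y_n$ for $\nu_e$
and $Y_p$ for $\bar\nu_e$. The heating adds up very many rays, so it is the
mean probabilities which enter.

The four non-electron species are taken to have a common spectrum $\phi_x$. By
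unitarity, conversion changes $\phi_\alpha$ by
\begin{equation}
(1-P_{\alpha\to\alpha})(\phi_x-\phi_\alpha)
-P_{\bar\alpha\to\alpha}(\phi_x-\phi_{\bar\alpha}).
\label{dphi}
\end{equation}
Define
\[
G_\alpha^+=\int(\phi_x-\phi_\alpha)_+dE,\qquad
G_\alpha^-=\int(\phi_\alpha-\phi_x)_+dE .
\]
Where $\phi_x>\phi_\alpha$ we apply (\ref{avg}) to the first term of
(\ref{dphi}). At the other energies conversion reduces the heating, and we use
the worst case $P_{\alpha\to\alpha}=0$. The second term is harmful only where
$\phi_x>\phi_{\bar\alpha}$, and there we use (\ref{zeta}). The ratio of the
heating rates with and without TSFC, averaged over the layer, thus obeys
\begin{equation}
R_{TSFC}\ge1+\frac1{\dot E_0}\sum_{\alpha=e,\bar e}Y_\alpha
\Bigl[\frac{1-\Delta_*}{2}\,G_\alpha^+-G_\alpha^--\zeta\,G_{\bar\alpha}^+\Bigr].
\label{R}
\end{equation}
This holds for either mass ordering and any ratio $\mu_{e\mu}/\mu_{e\tau}$.

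For a direct comparison we take the parameters of \cite{ALPS}: equal
luminosities, mean energies of 9, 12 and 20 MeV for $\nu_e$, $\bar\nu_e$ and
$\nu_x$, and $Y_n=0.53$, $Y_p=0.47$. We use Maxwell--Boltzmann spectra,
$\phi=E^5e^{-E/T}/(120\,T^4)$ with $T=\av E/3$. Then $\int\phi\,dE=T^2$ and
$\dot E_0=12.29$ MeV$^2$. Complete resonant conversion gives
$R_{RSFP}=(Y_nT_e^2+Y_pT_x^2)/\dot E_0=2.09$, in agreement with \cite{ALPS}.

The spectra cross at $E=4\ln(T_x/T_\alpha)/(T_\alpha^{-1}-T_x^{-1})$, which is
17.4 MeV for $\nu_e$ and 20.4 MeV for $\bar\nu_e$. Using
\[
\int_0^E\phi\,dE'=T^2\Bigl[1-e^{-E/T}\sum_{k=0}^5\frac{(E/T)^k}{k!}\Bigr],
\]
we find, in MeV$^2$,
\[
G_e^+=37.93,\qquad G_e^-=2.48,\qquad G_{\bar e}^+=30.87,\qquad G_{\bar e}^-=2.42 .
\]
Eq.~(\ref{R}) becomes
\begin{equation}
R_{TSFC}\ge2.20-1.41\,\Delta_*-2.8\,\zeta .
\label{Rnum}
\end{equation}
The number to be compared with $R_{RSFP}=2.09$ is the one for saturated
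conversion, $\Delta_*\to0$, with $\zeta$ neglected as in \cite{ALPS}. It is
2.20. For the finite layers of Table~1, including their unconverted inner parts
and all the error terms in (\ref{Rnum}), we obtain
\begin{equation}
R_{TSFC}\ge1.87\quad({\rm A}),\qquad R_{TSFC}\ge1.48\quad({\rm B}).
\end{equation}

In the two-flavor model of \cite{ALPS} the saturated value can be found
exactly. There $\zeta=0$ and
$P_{\nu_e\to\nu_e}=1-P_{\nu_e\to\bar\nu_a}$. The bound (\ref{avg}) applies to
both of these probabilities, so both averages tend to 1/2 as $\Delta_*\to0$,
and the same is true for $\bar\nu_e$. Hence
\begin{equation}
R_{TSFC}\to\frac12\Bigl(1+\frac{1}{\dot E_0}\int\phi_x\,dE\Bigr)=2.31 .
\label{R2}
\end{equation}
Half conversion in both channels does better than full conversion of
$\bar\nu_e$ alone, because the $\nu_e$'s are the softer species and are
absorbed on the more abundant nucleons. Re-emission by the heated matter was
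allowed for in \cite{ALPS} by a factor of about 0.8, taken from \cite{Fuller}.
If the same factor applies here, which we have not shown, the net gain for
saturated conversion is about 80\%.

The size of the gain depends on the spectra, as it does for any conversion
mechanism, and those of \cite{ALPS} are more favorable than the spectra of
current simulations. The benchmark in Table~2 of \cite{Ehrhardt} has
luminosities in the ratio $2.14:2.25:1.68$ and mean energies of 12.1, 16.1 and
21.2 MeV. For a common spectral shape, (\ref{R2}) then gives 1.36. If the
$\nu_x$ flux is so weak that $\int\phi_x\,dE<\dot E_0$, as can happen during
strong accretion, the saturated two-flavor conversion reduces the heating.
Eq.~(\ref{R}) can be applied to any given set of spectra.

\section{Conclusions}

We have shown that spin--flavor conversion can enhance supernova shock
reheating for the measured neutrino masses. The turbulent magnetic field behind
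the shock takes over the role which a mass of several eV or more played in the
resonant mechanism. The conversion is guaranteed by the bound (\ref{main}),
which holds for three flavors, for rough matter profiles and to all orders in
the large-scale field. It needs no level crossing, and in our examples
$\mu B_\perp$ is 20--30 times below the value required in a smooth field. For
the spectra of \cite{ALPS}, saturated conversion multiplies the heating rate by
at least 2.2, and by 2.3 in the two-flavor case.

The moments required, $(2-10)\times10^{-13}\mu_B$, are allowed by present
limits but are larger than the $10^{-14}\mu_B$ quoted in \cite{ALPS}. The main
physical assumption is that the magnetic cascade reaches the scale $1/|V|$ with
a Gaussian component of roughly the strength (\ref{EB}). Strong intermittency
could reduce this component. We have also left out the moment $\mu_{\mu\tau}$
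and collective oscillations. Our result concerns the heating rate, and we have
not calculated the response of the shock. Eq.~(\ref{len}) gives a local
conversion length in terms of quantities available in supernova simulations, so
that the effect can be included in them directly.

\end{document}
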